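\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title[A short proof of the Oseledets splitting]{A short proof of the Oseledets splitting on fields of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the semi-invertible Oseledets theorem of Ghani Varzaneh and Riedel for compact cocycles on measurable fields of Banach spaces. The Oseledets projections are obtained as norm limits of explicit projections which commute with the cocycle on finite time intervals. The only input from ergodic theory is Kingman's theorem. In particular, the Oseledets filtration is not taken for granted.
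\end{abstract}

\maketitle

\section*{Introduction}

Oseledets' Multiplicative Ergodic Theorem (MET) \cite{Ose68} provides analogues of eigenvalues and eigenspaces for a stationary product of matrices. It was extended to operators on Hilbert and Banach spaces in \cite{Rue82, Man83, Thi87, LL10}, and in \cite{GVRS19} to operators between Banach spaces which are themselves random, as happens for singular stochastic delay equations.

In this last setting, one is given an ergodic system $(\Omega,\mathcal{F},\P,\theta)$, a measurable field of Banach spaces $\{E_\omega\}_{\omega\in\Omega}$ and compact linear maps $\psi_\omega \colon E_\omega \to E_{\theta\omega}$ with $\log^+\|\psi_\omega\| \in L^1(\Omega)$. Precise definitions are listed at the end of this introduction. The growth of volumes under $\psi^n_\omega = \psi_{\theta^{n-1}\omega}\circ\cdots\circ\psi_\omega$ determines \emph{Lyapunov exponents} $\mu_1 > \mu_2 > \ldots$ with multiplicities $m_1, m_2, \ldots$, and the \emph{slow spaces}
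\begin{align*}
 F_\mu(\omega) := \Big\{ x \in E_\omega \,:\, \limsup_{n\to\infty} \frac1n \log\|\psi^n_\omega x\| \leq \mu \Big\}
\end{align*}
with $\mu = \mu_1,\mu_2,\ldots$ form the \emph{Oseledets filtration}. When $\theta$ has a measurable inverse $\sigma$, one can also look into the past and define the \emph{fast spaces}
\begin{align*}
 G_\mu(\omega) := \Big\{ x \in E_\omega \,:\, \text{there are } x_n \in E_{\sigma^n\omega} \text{ with } \psi^n_{\sigma^n\omega}x_n = x \text{ and } \limsup_{n\to\infty}\frac1n\log\|x_n\| \leq -\mu \Big\}.
\end{align*}
Ghani Varzaneh and Riedel \cite{GVR19} showed that the filtration then comes from an invariant splitting, even if the operators are not injective. They used this \emph{semi-invertible MET} to construct invariant manifolds, an application which we do not revisit. Our purpose is to give a simple proof of the MET itself. Here is an abridged statement; the complete one is Theorem \ref{thm:main}.

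\begin{theorem}\label{thm:intro}
Suppose that $\theta$ has a measurable inverse. For almost every $\omega$ and every $i$ with $\mu_i > -\infty$, the space
\begin{align*}
 H^i_\omega := F_{\mu_i}(\omega) \cap G_{\mu_i}(\omega)
\end{align*}
is an $m_i$-dimensional complement of $F_{\mu_{i+1}}(\omega)$ in $F_{\mu_i}(\omega)$, and $\psi_\omega$ maps it bijectively onto $H^i_{\theta\omega}$. Its non-zero vectors have the exact exponential growth rate $\mu_i$ in forward time and $-\mu_i$ in backward time.
\end{theorem}

We first describe the existing proofs. Semi-invertible theorems go back to Froyland, Lloyd and Quas \cite{FLQ10} for matrices. Gonz\'alez-Tokman and Quas treated a separable Banach space in \cite{GTQ14} and gave a shorter argument for the reflexive case in \cite{GTQ15}, both times starting from the filtration. The proof in \cite{GVR19} starts from the filtration too, which it imports from \cite{GVRS19}. It pushes complements of the slow spaces forward, uses quotient cocycles to show that they converge in the Grassmannian, and uses the dual cocycle to show that the limit is still a complement.

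The closest works to ours are those of Lee \cite{Lee21} and Zaidan \cite{Zai26}. Lee gives a simplified proof for a strongly measurable cocycle on one separable space. He selects a subspace which is almost maximally expanded from time $-N$ to time $N$, and shows that its image at time $0$ converges in the Grassmannian. The Oseledets spaces are then split off one at a time. This requires measurable selections and a version of Kingman's theorem for symmetric intervals, which he derives from a Vitali covering lemma. Zaidan follows the strategy of Raghunathan and Ruelle \cite{Rag79, Rue79}. A strengthened form of Kingman's theorem reduces the MET to statements about one sequence of operators, which he proves first for one-sided and then for two-sided sequences. His tools are approximate singular value decompositions, Lee's construction, and estimates for gaps and angles between subspaces. He also obtains effective bounds, which we do not pursue.

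In these proofs the fast spaces are constructed separately from the slow ones, and one has to show that the two are transversal. Our simplification is to construct a projection, and hence both spaces, \emph{before} taking any limit. We choose $d$ vectors at time $-N$ whose volume at time $N$ is almost maximal, project onto their span at time $N$, and pull this projection back. The resulting projections commute exactly with the cocycle on $[-N,N]$. Removing one vector from the volume shows that their ranges are fast and that their norms are subexponential. Adding one vector shows that their kernels are slow. At a gap in the spectrum, these two bounds force the projections to converge in operator norm as $N\to\infty$. A limit of projections is a projection, so transversality is automatic. We need no one-sided MET, no dual or quotient cocycle, no Grassmannian, no singular value decomposition and no induction over the exponents.

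Several ingredients are borrowed. The use of volumes follows \cite{Blu16, GTQ15}, and Lemma \ref{lem:vol} is essentially in \cite{GTQ15}. Optimizing over a symmetric interval is Lee's idea. The reduction to a single orbit by a statement like Lemma \ref{lem:kingman} is as in \cite{Zai26}, and we prove that lemma by the classical temperedness argument, cf.\ \cite{Man83}. Passing from long finite intervals to the whole line is a known principle for uniform exponential dichotomies, see \cite[Section 6]{BFP21} and the references there. Our contribution is Proposition \ref{prop:finite} together with its use in Proposition \ref{prop:limit}. Because we work along one orbit, the additional measurability hypothesis \cite[Assumption 1.1]{GVR19} is not needed for the splitting. The observation that this strategy saves measurability hypotheses is Zaidan's.

Section \ref{sec:MET} contains the whole proof, including that of the borrowed lemmas. Section \ref{sec:meas} is a supplement on the measurable dependence of the splitting on $\omega$.

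\subsection*{Notation}

\begin{itemize}
 \item Banach spaces are real. Bold letters denote tuples of vectors. For $\bx = (x_1,\ldots,x_k)$, we write $\langle\bx\rangle$ for the span, $T\bx := (Tx_1,\ldots,Tx_k)$, and $(\bx,y)$ for the tuple with $y$ appended. For a bounded linear map $T$, put
 \begin{align*}
  \Vol(\bx) := \prod_{j=1}^k \dist\big(x_j, \langle x_1,\ldots,x_{j-1}\rangle\big), \qquad D_k(T) := \sup_{\|x_1\|,\ldots,\|x_k\| \leq 1} \Vol(T\bx).
 \end{align*}
 The empty tuple has span $\{0\}$ and volume $1$. Thus $D_0(T) = 1$, $D_1(T) = \|T\|$ and $D_k(T) \leq D_{k-1}(T)\|T\| \leq \|T\|^k$.

 \item $(\Omega,\mathcal{F},\P)$ is a probability space, and $\theta$ is an ergodic measure-preserving bijection of $\Omega$ with measurable inverse $\sigma$.

 \item A \emph{measurable field of Banach spaces} is a family $\{E_\omega\}_{\omega\in\Omega}$ together with a linear space $\Delta \subset \prod_\omega E_\omega$ of sections and a countable set $\Delta_0\subset\Delta$. It is required that $\{g(\omega) : g\in\Delta_0\}$ be dense in $E_\omega$ for each $\omega$, and that $\omega\mapsto\|g(\omega)\|$ be measurable for each $g\in\Delta$.

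 \item A \emph{linear cocycle acting on the field} is a family of bounded linear maps $\psi_\omega\colon E_\omega\to E_{\theta\omega}$ such that $\omega\mapsto\|\psi^n_\omega g(\omega)\|$ is measurable for all $g\in\Delta$ and $n\geq0$. It is \emph{compact} if every $\psi_\omega$ is.
\end{itemize}

\section{Semi-invertible MET on fields of Banach spaces}\label{sec:MET}

Throughout, $\psi$ is a compact linear cocycle acting on a measurable field of Banach spaces, and $\log^+\|\psi_\omega\|\in L^1(\Omega)$. Apart from the Hahn--Banach theorem, we use two results without proof.

\begin{itemize}
 \item \emph{Kingman's theorem} \cite{Kin68}, in the form of \cite[Theorem 1.1]{Rue79}. If $f_n\colon\Omega\to[-\infty,\infty)$, $n \geq 1$, are measurable, $f_1^+\in L^1$ and $f_{n+m}\leq f_n + f_m\circ\theta^n$, then $f_n/n$ converges almost surely to $\Lambda := \inf_n \frac1n\int f_n\,d\P \in[-\infty,\infty)$. The additive case is Birkhoff's theorem for functions with integrable positive part.
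 \item Every $d$-dimensional subspace of a Banach space is the range of a projection of norm at most $d$. This is a standard consequence of \emph{Auerbach's lemma}, see \cite{Woj91}.
\end{itemize}

We begin with three preparatory lemmas.

\begin{lemma}\label{lem:vol}
Let $T\colon X\to Y$ and $S\colon Y\to Z$ be bounded linear maps and let $\bx\in X^k$.
\begin{itemize}
 \item[(i)] $\Vol(T\bx)\leq D_k(T)\Vol(\bx)$. Consequently, $D_k(ST)\leq D_k(S)D_k(T)$.
 \item[(ii)] If $\bx$ and $\bz$ are bases of the same subspace, then $\Vol(T\bx)/\Vol(\bx) \leq (k!)^2\Vol(T\bz)/\Vol(\bz)$.
 \item[(iii)] If $0 \leq a\leq b$ and $a\|y\|\leq\|Ty\|\leq b\|y\|$ on $\langle\bx\rangle$, then $a^k\Vol(\bx)\leq\Vol(T\bx)\leq b^k\Vol(\bx)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W(\bx)$ be the supremum of $|\det(\ell_i(x_j))_{i,j}|$ over functionals $\ell_1,\ldots,\ell_k$ of norm at most $1$. Subtracting from each $x_j$ a nearest point in the span of its predecessors changes none of $\Vol(\bx)$, $\Vol(T\bx)$ and $W(\bx)$, and afterwards $\Vol(\bx) = \prod_j\|x_j\|$. This gives (i) by homogeneity, and $W\leq k!\Vol$ by expanding the determinant. By Hahn--Banach, we can choose $\ell_j$ vanishing on $x_1,\ldots,x_{j-1}$ with $\ell_j(x_j) = \dist(x_j,\langle x_1,\ldots,x_{j-1}\rangle)$. The matrix is then triangular, so $\Vol\leq W$. A change of basis multiplies $W(\bx)$ and $W(T\bx)$ by the same factor, and (ii) follows. The inequalities in (iii) hold factor by factor.
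\end{proof}

\begin{lemma}\label{lem:meas}
For all $k,n\geq1$, the map $\omega\mapsto D_k(\psi^n_\omega)$ is measurable.
\end{lemma}

\begin{proof}
For $\bg\in\Delta_0^k$, the $j$-th factor of $\Vol(\psi^n_\omega\bg(\omega))$ is the infimum over rational $q_l$ of the measurable functions $\|\psi^n_\omega (g_j - \sum_{l<j}q_lg_l)(\omega)\|$. By Lemma \ref{lem:vol}(iii), $\Vol$ is continuous at every linearly independent tuple, and it vanishes at all other tuples. Hence $D_k(\psi^n_\omega)$ is the supremum of $\Vol(\psi^n_\omega\bg(\omega))/\prod_j\|g_j(\omega)\|$ over the countable set $\Delta_0^k$, where $0/0:=0$.
\end{proof}

\begin{lemma}\label{lem:kingman}
Let $f_n$ and $\Lambda$ be as in Kingman's theorem and set $f_0:=0$. For almost every $\omega$, all real $a\geq\Lambda$ and all real $b\leq\Lambda$ (if there are any),
\begin{align*}
 f_{n-m}(\theta^m\omega) \leq (n-m)a + o(N) \qquad\text{and}\qquad f_{n-m}(\theta^m\omega) \geq (n-m)b - o(N)
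\end{align*}
as $N\to\infty$, uniformly in $-N\leq m\leq n\leq N$.
\end{lemma}

\begin{proof}
Since $n-m\leq2N$, it suffices to treat rational $a>\Lambda$ and $b<\Lambda$. The non-negative functions
\begin{align*}
 R := \sup_{n\geq0}\,(f_n - na) \qquad\text{and}\qquad S := \sup_{n\geq0}\,(nb - f_n)
\end{align*}
are almost surely finite by Kingman's theorem. (If $\Lambda>-\infty$, every $f_n$ is integrable.) We have to show that both are $o(|m|)$ at $\theta^m\omega$ as $m\to\pm\infty$. From $f_{n+1}\leq f_1 + f_n\circ\theta$ we get
\begin{align*}
 R - R\circ\theta \leq (f_1-a)^+ \qquad\text{and}\qquad S\circ\theta - S\leq f_1 - b.
\end{align*}
So $(u\circ\theta-u)^+\in L^1$ for $u=-R$ and for $u=S$. By Birkhoff's theorem for $\theta$ and for $\sigma$, the sequences $(u\circ\theta^n-u)/n$ and $(u-u\circ\sigma^n)/n$ converge almost surely in $[-\infty,\infty)$. Since $\P$ is invariant, they tend to $0$ in probability, so both limits are $0$.
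\end{proof}

We apply this to $f_n = \log D_k(\psi^n_\omega)$ for each $k\geq1$ and call the limit $\Lambda_k$. Set $\Lambda_0 := 0$. If $\Lambda_k$ is finite, then so is $\Lambda_{k-1}$, and we put $\lambda_k := \Lambda_k-\Lambda_{k-1}$. Otherwise we put $\lambda_k:=-\infty$. Let $\tilde\Omega \in \mathcal{F}$ be a set of full measure on which Lemma \ref{lem:kingman} holds for all $k$. After intersecting its images under all powers of $\theta$, we may assume that it is $\theta$-invariant.

We now fix $\omega\in\tilde\Omega$ and abbreviate
\begin{align*}
 E_m := E_{\theta^m\omega}, \qquad T_{m,n} := \psi^{n-m}_{\theta^m\omega}\colon E_m\to E_n \qquad (m\leq n).
\end{align*}
In all estimates, the times satisfy $-N\leq m\leq n\leq N$. We write $A\lesssim B$ if $A\leq e^{o(N)}B$ for all large $N$. The term $o(N)$ may depend on $\omega$ and on the dimensions and rates involved, but \emph{not on $m$, $n$ or any vectors}. If $A\lesssim B\lesssim A$, we write $A\approx B$. With this notation, Lemma \ref{lem:kingman} gives
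\begin{align}\label{eq:D}
 D_k(T_{m,n})\lesssim e^{(n-m)a} \ \text{ for real } a\geq\Lambda_k, \qquad D_k(T_{-N,N})\gtrsim e^{2N\Lambda_k} \ \text{ if } \Lambda_k>-\infty.
\end{align}

The main step is to split the spaces over a finite interval. No gap in the spectrum is needed for this.

\begin{proposition}\label{prop:finite}
Let $d\geq1$ and $\Lambda_d>-\infty$. For all large $N$ and $|m|\leq N$, there are bounded projections $P^N_m$ of $E_m$ onto $d$-dimensional subspaces $U^N_m$ such that $T_{m,n}U^N_m = U^N_n$, $T_{m,n}P^N_m = P^N_nT_{m,n}$ and
\begin{align}
 \Vol(T_{m,n}\bz) &\approx e^{(n-m)\Lambda_d}\Vol(\bz), \label{eq:vol}\\
 \|P^N_mx\| &\lesssim e^{-(n-m)\lambda_d}\|T_{m,n}x\|, \label{eq:fast}\\
 \|T_{m,n}(I-P^N_m)x\| &\lesssim e^{(n-m)\beta}\|x\| \label{eq:slow}
\end{align}
for all bases $\bz$ of $U^N_m$, all $x\in E_m$ and every real $\beta\geq\lambda_{d+1}$. In particular, $\|P^N_m\|\lesssim1$.
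\end{proposition}

\begin{proof}
Choose a $d$-tuple $\bx$ in the unit ball of $E_{-N}$ with $\Vol(T_{-N,N}\bx)\geq\frac12D_d(T_{-N,N})>0$, and set $U^N_m := \langle T_{-N,m}\bx\rangle$. These spaces have dimension $d$, and $T_{m,n}$ maps $U^N_m$ bijectively onto $U^N_n$. Let $\Pi$ be a projection of $E_N$ onto $U^N_N$ with $\|\Pi\|\leq d$, and define
\begin{align*}
 P^N_m := \big(T_{m,N}|_{U^N_m}\big)^{-1}\,\Pi\,T_{m,N}.
\end{align*}
This is a projection onto $U^N_m$. The maps $T_{m,n}P^N_m$ and $P^N_nT_{m,n}$ take values in $U^N_n$ and agree after composition with $T_{n,N}$, so they are equal. The three estimates come from Lemma \ref{lem:vol}(i) and \eqref{eq:D} in dimensions $d$, $d-1$ and $d+1$.

\emph{Dimension $d$.} We have
\begin{align*}
 e^{2N\Lambda_d}\lesssim\Vol(T_{-N,N}\bx)\lesssim e^{(N-m)\Lambda_d}\Vol(T_{-N,m}\bx)\lesssim e^{2N\Lambda_d}.
\end{align*}
Hence $\Vol(T_{-N,m}\bx)\approx e^{(N+m)\Lambda_d}$ for all $|m|\leq N$. This proves \eqref{eq:vol} for the basis $\bz = T_{-N,m}\bx$, and Lemma \ref{lem:vol}(ii) extends it to all bases.

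\emph{Dimension $d-1$.} We may assume that $u := P^N_mx\neq0$. Take a functional $\ell$ on $U^N_m$ with $\|\ell\|=1$ and $\ell(u)=\|u\|$, and let $\bw$ be a basis of its kernel. Then $(\bw,u)$ is a basis of $U^N_m$ with volume $\Vol(\bw)\|u\|$. Moreover, $T_{m,N}\bw = \Pi T_{m,N}\bw$ and $T_{m,N}u = \Pi T_{m,N}x$. Starting from \eqref{eq:vol}, we obtain
\begin{align*}
 e^{(N-m)\Lambda_d}\Vol(\bw)\|u\| &\lesssim \Vol\big(T_{m,N}(\bw,u)\big) = \Vol\big(\Pi T_{n,N}(T_{m,n}\bw,T_{m,n}x)\big)\\
 &\leq d^d\,D_d(T_{n,N})\,D_{d-1}(T_{m,n})\Vol(\bw)\,\|T_{m,n}x\|\\
 &\lesssim e^{(N-n)\Lambda_d+(n-m)\Lambda_{d-1}}\Vol(\bw)\,\|T_{m,n}x\|.
\end{align*}
This is \eqref{eq:fast}. The case $n=m$ shows that $\|P^N_m\|\lesssim1$.

\emph{Dimension $d+1$.} For a basis $\bz$ of $U^N_m$,
\begin{align*}
 \Vol(T_{m,n}\bz)\,\dist(T_{m,n}x,U^N_n) = \Vol\big(T_{m,n}(\bz,x)\big) \lesssim e^{(n-m)(\Lambda_d+\beta)}\Vol(\bz)\,\|x\|.
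\end{align*}
By \eqref{eq:vol}, it follows that $\dist(T_{m,n}x,U^N_n)\lesssim e^{(n-m)\beta}\|x\|$. Now $T_{m,n}(I-P^N_m)x = (I-P^N_n)T_{m,n}x$, and $I-P^N_n$ vanishes on $U^N_n$ and has norm $\lesssim1$. This proves \eqref{eq:slow}.
\end{proof}

At a gap, we can let $N$ tend to infinity.

\begin{proposition}\label{prop:limit}
Let $d\geq1$ and $\lambda_d>\lambda_{d+1}$. For every $m\in\Z$, the limit $P_m := \lim_{N\to\infty}P^N_m$ exists in operator norm. It is a projection of rank $d$ with $\|P_m\|\lesssim1$, whose range and kernel are
\begin{align*}
 U_m = G_{\lambda_d}(\theta^m\omega) \qquad\text{and}\qquad V_m = F_{\lambda_{d+1}}(\theta^m\omega).
\end{align*}
The map $T_{m,n}\colon U_m\to U_n$ is bijective, and
\begin{align}
 \Vol(T_{m,n}\bz) &\approx e^{(n-m)\Lambda_d}\Vol(\bz) &&\text{for all bases $\bz$ of $U_m$}, \label{eq:Vol}\\
 \|T_{m,n}u\| &\gtrsim e^{(n-m)\lambda_d}\|u\| &&\text{for all } u\in U_m, \label{eq:Fast}\\
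 \|T_{m,n}v\| &\lesssim e^{(n-m)\beta}\|v\| &&\text{for all $v\in V_m$ and every real $\beta\geq\lambda_{d+1}$}. \label{eq:Slow}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $\gamma := \lambda_d-\beta>0$.

\emph{Convergence.} Write $Q = P^N$ and $Q' = P^{N+1}$. Both families satisfy \eqref{eq:fast} and \eqref{eq:slow} on $[-N,N]$. For $x\in E_m$, going forward to time $N$ gives
\begin{align*}
 \|Q_m(I-Q'_m)x\| \lesssim e^{-(N-m)\lambda_d}\|T_{m,N}(I-Q'_m)x\| \lesssim e^{-(N-m)\gamma}\|x\|.
\end{align*}
Going back to time $-N$, we write $Q'_mx = T_{-N,m}y$ with $y\in U^{N+1}_{-N}$ and get
\begin{align*}
 \|(I-Q_m)Q'_mx\| = \|T_{-N,m}(I-Q_{-N})y\| \lesssim e^{(N+m)\beta}\|y\| \lesssim e^{-(N+m)\gamma}\|Q'_mx\|.
\end{align*}
Since $\|Q'_m\|\lesssim1$ and $Q-Q' = Q(I-Q')-(I-Q)Q'$, we have $\|P^N_m-P^{N+1}_m\|\leq e^{-\gamma N/3}$ for all large $N$ and $|m|\leq N/2$. These bounds are summable. So the limits $P_m$ exist, they are projections with $T_{m,n}P_m = P_nT_{m,n}$, and for large $N$,
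\begin{align}\label{eq:close}
 \max_{|m|\leq N}\|P_m-P^{2N}_m\|\leq\tfrac12.
\end{align}
In particular, $\|P_m\|\lesssim1$. Let $U_m$ be the range and $V_m$ the kernel of $P_m$.

\emph{Estimates.} Now write $Q = P^{2N}$. By \eqref{eq:close}, $\|u-Q_mu\|\leq\frac12\|u\|$ on $U_m$ and $\|Q_mv\|\leq\frac12\|v\|$ on $V_m$. Thus $Q_m$ is injective on $U_m$. In the same way, $P_m$ is injective on the range of $Q_m$, so $\dim U_m=d$. Proposition \ref{prop:finite} and Lemma \ref{lem:vol}(iii) yield
\begin{gather*}
 \Vol(T_{m,n}\bz)\approx\Vol(Q_nT_{m,n}\bz) = \Vol(T_{m,n}Q_m\bz)\approx e^{(n-m)\Lambda_d}\Vol(Q_m\bz)\approx e^{(n-m)\Lambda_d}\Vol(\bz),\\
 \|u\|\leq2\|Q_mu\|\lesssim e^{-(n-m)\lambda_d}\|T_{m,n}u\|,\\
 \|T_{m,n}v\|\leq2\|(I-Q_n)T_{m,n}v\| = 2\|T_{m,n}(I-Q_m)v\|\lesssim e^{(n-m)\beta}\|v\|.
\end{gather*}
These are \eqref{eq:Vol}--\eqref{eq:Slow}. By \eqref{eq:Fast}, $T_{m,n}\colon U_m\to U_n$ is injective, hence bijective.

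\emph{Range and kernel.} Fix $m$. The linear space $F_{\lambda_{d+1}}(\theta^m\omega)$ contains $V_m$ by \eqref{eq:Slow} and meets $U_m$ only in $0$ by \eqref{eq:Fast}, so it equals $V_m$. Applying \eqref{eq:Fast} to the preimages in $U_{-N}$ of a vector in $U_m$ shows that $U_m\subset G_{\lambda_d}(\theta^m\omega)$. Conversely, any $x\in G_{\lambda_d}(\theta^m\omega)$ can be written as $x = T_{-N,m}y_N$ with $\|y_N\|\leq e^{-N\lambda_d+o(N)}$. Then \eqref{eq:slow} gives
\begin{align*}
 \|(I-P^N_m)x\| = \|T_{-N,m}(I-P^N_{-N})y_N\|\leq e^{-N\gamma+o(N)}\to0,
\end{align*}
so $x\in U_m$.
\end{proof}

It remains to see where the gaps are. The answer is known from \cite{GVRS19}, but it is quickly proved here.

\begin{lemma}\label{lem:spectrum}
The sequence $(\lambda_k)$ is non-increasing and tends to $-\infty$.
\end{lemma}

\begin{proof}
Let $k\geq1$ and $\lambda_{k+1}>-\infty$. By \eqref{eq:fast} with $d=k+1$, we have $\|T_{0,N}x\|\gtrsim e^{N\lambda_{k+1}}\|x\|$ on a subspace of dimension $k+1$. By \eqref{eq:slow} with $d=k-1$, or by \eqref{eq:D} if $k=1$, we have $\|T_{0,N}x\|\lesssim e^{N\lambda_k}\|x\|$ on a subspace of codimension $k-1$. For each large $N$ the two subspaces share a non-zero vector, so $\lambda_{k+1}\leq\lambda_k$.

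Let $\varepsilon>0$ and cover the image of the unit ball under the compact map $\psi_\omega$ by $r$ sets of diameter at most $\varepsilon$. In any $k$-tuple from this image, all but at most $r$ entries are within $\varepsilon$ of an earlier one. Hence $D_k(\psi_\omega)\leq(\|\psi_\omega\|+\varepsilon)^r\varepsilon^{k-r}$ for $k\geq r$. The functions $\frac1k\log D_k(\psi_\omega)$ therefore tend to $-\infty$ pointwise, and they are bounded above by $\log^+\|\psi_\omega\|$. By Fatou's lemma, $\lambda_k\leq\Lambda_k/k\leq\int\frac1k\log D_k(\psi_\omega)\,d\P\to-\infty$.
\end{proof}

As in \cite{GVR19}, the Lyapunov exponents $\mu_1>\mu_2>\ldots$ are the distinct values of $(\lambda_k)$, and the list is continued by $-\infty$ if that value is reached. So $\mu_i>\mu_{i+1}$ exactly when $\mu_i$ is finite. In that case $\mu_i$ occurs a finite number $m_i$ of times, and $d_i := m_1+\ldots+m_i$ satisfies
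\begin{align*}
 \lambda_{d_i} = \mu_i, \qquad \lambda_{d_i+1} = \mu_{i+1}, \qquad \Lambda_{d_i} = m_1\mu_1+\ldots+m_i\mu_i.
\end{align*}
We can now state the main result. It contains \cite[Theorem 1.20]{GVR19} and the uniqueness assertion of \cite[Theorem 0.2]{GVR19}.

\begin{theorem}\label{thm:main}
For every $\omega$ in the $\theta$-invariant set $\tilde\Omega$ of full measure and every $i\geq1$ with $\mu_i>\mu_{i+1}$, the space $H^i_\omega := F_{\mu_i}(\omega)\cap G_{\mu_i}(\omega)$ has dimension $m_i$, and the following holds.
\begin{itemize}
 \item[(i)] (Invariance) $\psi^k_\omega(H^i_\omega) = H^i_{\theta^k\omega}$ for all $k\geq0$.
 \item[(ii)] (Splitting) There are topological direct sums
 \begin{align*}
  F_{\mu_i}(\omega) = H^i_\omega\oplus F_{\mu_{i+1}}(\omega) \qquad\text{and}\qquad E_\omega = H^1_\omega\oplus\cdots\oplus H^i_\omega\oplus F_{\mu_{i+1}}(\omega).
 \end{align*}
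 \item[(iii)] (Forward growth) $\lim_{n\to\infty}\frac1n\log\|\psi^n_\omega h\| = \mu_i$ for all $h\in H^i_\omega\setminus\{0\}$.
 \item[(iv)] (Backward growth) $\lim_{n\to\infty}\frac1n\log\|(\psi^n_{\sigma^n\omega})^{-1}h\| = -\mu_i$ for all $h\in H^i_\omega\setminus\{0\}$.
 \item[(v)] (Volume growth) For every basis $\bz$ of $H^1_\omega\oplus\cdots\oplus H^i_\omega$,
 \begin{align*}
  \lim_{n\to\infty}\frac1n\log\Vol(\psi^n_\omega\bz) = \sum_{j=1}^im_j\mu_j = -\lim_{n\to\infty}\frac1n\log\Vol\big((\psi^n_{\sigma^n\omega})^{-1}\bz\big).
 \end{align*}
 \item[(vi)] (Temperedness) The projection $\Pi^i_\omega$ onto $H^1_\omega\oplus\cdots\oplus H^i_\omega$ along $F_{\mu_{i+1}}(\omega)$ satisfies $\lim_{n\to\pm\infty}\frac1n\log\|\Pi^i_{\theta^n\omega}\| = 0$.
\end{itemize}
The inverses in (iv) and (v) are those of the restrictions to $H^i_{\sigma^n\omega}$ and to $H^1_{\sigma^n\omega}\oplus\cdots\oplus H^i_{\sigma^n\omega}$. Properties (i), (ii) and (iv) determine the spaces $H^i_\omega$ uniquely.
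\end{theorem}

\begin{proof}
Proposition \ref{prop:limit} with $d=d_i$ gives
\begin{align}\label{eq:split}
 E_\omega = G_{\mu_i}(\omega)\oplus F_{\mu_{i+1}}(\omega), \qquad \dim G_{\mu_i}(\omega) = d_i.
\end{align}
With $d=d_{i-1}$, it shows that $F_{\mu_i}(\omega)$ is closed of codimension $d_{i-1}$ and that
\begin{align}\label{eq:upper}
 \|T_{m,n}x\|\lesssim e^{(n-m)\mu_i}\|x\| \qquad\text{for } x\in F_{\mu_i}(\theta^m\omega).
\end{align}
For $i=1$ and $d_0:=0$, these two facts follow instead from \eqref{eq:D} with $k=1$.

Since $F_{\mu_{i+1}}(\omega)\subset F_{\mu_i}(\omega)$, intersecting \eqref{eq:split} with $F_{\mu_i}(\omega)$ gives the first sum in (ii) and $\dim H^i_\omega = d_i-d_{i-1} = m_i$. The second sum follows because $F_{\mu_1}(\omega) = E_\omega$. Both are topological, as all the spaces are closed. The cocycle preserves $F_{\mu_i}$ and $G_{\mu_i}$ and is injective on the latter, so (i) follows by counting dimensions.

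By \eqref{eq:Fast} and \eqref{eq:upper}, $\|T_{m,n}h\|\approx e^{(n-m)\mu_i}\|h\|$ for $h\in H^i_{\theta^m\omega}$. The choices $(m,n) = (0,N)$ and $(m,n) = (-N,0)$ give (iii) and (iv). By definition, $G_{\mu_j}(\omega)\subset G_{\mu_i}(\omega)$ for $j\leq i$. Comparing dimensions, we find that $H^1_\omega\oplus\cdots\oplus H^i_\omega = G_{\mu_i}(\omega)$. Hence (v) is \eqref{eq:Vol} for the same two choices of $(m,n)$, and (vi) follows from $1\leq\|P_m\|\lesssim1$.

Finally, let $\hat H^i_\omega$ be another family satisfying (i), (ii) and (iv). By (ii), $\hat H^i_\omega$ is an $m_i$-dimensional subspace of $F_{\mu_i}(\omega)$. By (i) and (iv), it lies in $G_{\mu_i}(\omega)$. So it equals $H^i_\omega$.
\end{proof}

\begin{remark}
By (ii), $m_i = \dim(F_{\mu_i}(\omega)/F_{\mu_{i+1}}(\omega))$, so our multiplicities are those of \cite{GVR19}. Compactness was used only to show that $\lambda_k\to-\infty$. Without it, the theorem and its proof remain valid for every $i$ with $\mu_i>\inf_k\lambda_k$.
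\end{remark}

\section{Measurability of the splitting}\label{sec:meas}

Theorem \ref{thm:main}, like its counterpart in \cite{GVR19}, makes no assertion about measurable dependence on $\omega$. Such statements are useful in applications, and they can be recovered afterwards from the hypothesis which is in force throughout \cite{GVR19}.

\begin{assumption}\label{ass}
The map $\omega\mapsto\|\psi^k_{\theta^n\omega}(\psi^n_\omega g(\omega)-\tilde g(\theta^n\omega))\|$ is measurable for all $g,\tilde g\in\Delta$ and $n,k\geq0$.
\end{assumption}

\begin{proposition}\label{prop:meas}
Let Assumption \ref{ass} hold and let $\mu_i>\mu_{i+1}$. Then $\omega\mapsto\|\psi^k_\omega(\Pi^i_\omega g(\omega)-\tilde g(\omega))\|$ is measurable on $\tilde\Omega$ for all $g,\tilde g\in\Delta$ and $k\geq0$.
\end{proposition}

\begin{proof}
Take $d=d_i$, so that $\Pi^i_\omega = P_0$. Fix $\mu_{i+1}<\beta<b<\mu_i$ and put $x := g(\omega)$. Consider the open set of all $y\in E_{-N}$ with
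\begin{align}\label{eq:open}
 \|y\|<e^{-Nb} \qquad\text{and}\qquad \|T_{0,N}(T_{-N,0}y-x)\|<e^{Nb}.
\end{align}
For large $N$, it contains the preimage of $P_0x$ in $U_{-N}$, by \eqref{eq:Fast} and \eqref{eq:Slow}. For any $y$ in this set, \eqref{eq:fast} and \eqref{eq:slow} give
\begin{align*}
 \|T_{-N,0}y-P^N_0x\|\leq\|P^N_0(T_{-N,0}y-x)\|+\|T_{-N,0}(I-P^N_{-N})y\|\lesssim e^{-N(\mu_i-b)}+e^{-N(b-\beta)}.
\end{align*}
Enumerate $\Delta_0 = \{g_1,g_2,\ldots\}$. Let $j_N(\omega)$ be the first $j$ for which $y = g_j(\sigma^N\omega)$ satisfies \eqref{eq:open}, and $1$ if there is none. Then
\begin{align}\label{eq:approx}
 \Pi^i_\omega g(\omega) = \lim_{N\to\infty}\psi^N_{\sigma^N\omega}\,g_{j_N(\omega)}(\sigma^N\omega).
\end{align}
Assumption \ref{ass}, applied at $\sigma^N\omega$, shows first that $j_N$ is measurable and then, by \eqref{eq:approx}, that the function in the statement is a pointwise limit of measurable functions.
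\end{proof}

\begin{remark}
Choosing $\tilde g=0$ or $\tilde g=g$ and taking suprema of quotients over $g\in\Delta_0$, we obtain the measurability of $\|\Pi^i_\omega\|$, of $\|I-\Pi^i_\omega\|$, and of the norms of $\psi^k_\omega$ on $G_{\mu_i}(\omega)$ and on $F_{\mu_{i+1}}(\omega)$. For a strongly measurable cocycle on one separable Banach space, with $\Delta$ the constant sections, \eqref{eq:approx} shows that $\omega\mapsto\Pi^i_\omega$ is strongly measurable.
\end{remark}

\begin{thebibliography}{GVRS19}

\bibitem[BFP21]{BFP21}
F.~Battelli, M.~Franca, and K.~J. Palmer.
\newblock Exponential dichotomy for noninvertible linear difference equations.
\newblock {\em arXiv:2111.04553}, 2021.

\bibitem[Blu16]{Blu16}
Alex Blumenthal.
\newblock A volume-based approach to the multiplicative ergodic theorem on {B}anach spaces.
\newblock {\em Discrete Contin. Dyn. Syst.}, 36(5):2377--2403, 2016.

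\bibitem[FLQ10]{FLQ10}
Gary Froyland, Simon Lloyd, and Anthony Quas.
\newblock Coherent structures and isolated spectrum for {P}erron--{F}robenius cocycles.
\newblock {\em Ergodic Theory Dynam. Systems}, 30(3):729--756, 2010.

\bibitem[GTQ14]{GTQ14}
Cecilia Gonz\'{a}lez-Tokman and Anthony Quas.
\newblock A semi-invertible operator {O}seledets theorem.
\newblock {\em Ergodic Theory Dynam. Systems}, 34(4):1230--1272, 2014.

\bibitem[GTQ15]{GTQ15}
Cecilia Gonz\'{a}lez-Tokman and Anthony Quas.
\newblock A concise proof of the multiplicative ergodic theorem on {B}anach spaces.
\newblock {\em J. Mod. Dyn.}, 9:237--255, 2015.

\bibitem[GVR19]{GVR19}
Mazyar Ghani~Varzaneh and Sebastian Riedel.
\newblock Oseledets splitting and invariant manifolds on fields of {B}anach spaces.
\newblock {\em arXiv:1912.07985}, version of December 2019.

\bibitem[GVRS19]{GVRS19}
Mazyar Ghani~Varzaneh, Sebastian Riedel, and Michael Scheutzow.
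\newblock A dynamical theory for singular stochastic delay differential equations {I}: {L}inear equations and a {M}ultiplicative {E}rgodic {T}heorem on fields of {B}anach spaces.
\newblock {\em arXiv:1903.01172}, 2019.

\bibitem[Kin68]{Kin68}
J.~F.~C. Kingman.
\newblock The ergodic theory of subadditive stochastic processes.
\newblock {\em J. Roy. Statist. Soc. Ser. B}, 30:499--510, 1968.

\bibitem[Lee21]{Lee21}
George Lee.
\newblock Constructing the {O}seledets decomposition with subspace growth estimates.
\newblock {\em arXiv:2110.13226}, 2021.

\bibitem[LL10]{LL10}
Zeng Lian and Kening Lu.
\newblock Lyapunov exponents and invariant manifolds for random dynamical systems in a {B}anach space.
\newblock {\em Mem. Amer. Math. Soc.}, 206(967), 2010.

\bibitem[Ma\~n83]{Man83}
Ricardo Ma\~{n}\'{e}.
\newblock Lyapounov exponents and stable manifolds for compact transformations.
\newblock In {\em Geometric dynamics ({R}io de {J}aneiro, 1981)}, volume 1007 of {\em Lecture Notes in Math.}, pages 522--577. Springer, Berlin, 1983.

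\bibitem[Ose68]{Ose68}
V.~I. Oseledec.
\newblock A multiplicative ergodic theorem. {C}haracteristic {L}japunov exponents of dynamical systems.
\newblock {\em Trudy Moskov. Mat. Ob\v s\v c.}, 19:179--210, 1968.

\bibitem[Rag79]{Rag79}
M.~S. Raghunathan.
\newblock A proof of {O}seledec's multiplicative ergodic theorem.
\newblock {\em Israel J. Math.}, 32(4):356--362, 1979.

\bibitem[Rue79]{Rue79}
David Ruelle.
\newblock Ergodic theory of differentiable dynamical systems.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, (50):27--58, 1979.

\bibitem[Rue82]{Rue82}
David Ruelle.
\newblock Characteristic exponents and invariant manifolds in {H}ilbert space.
\newblock {\em Ann. of Math. (2)}, 115(2):243--290, 1982.

\bibitem[Thi87]{Thi87}
P.~Thieullen.
\newblock Fibr\'{e}s dynamiques asymptotiquement compacts. {E}xposants de {L}yapounov. {E}ntropie. {D}imension.
\newblock {\em Ann. Inst. H. Poincar\'{e} Anal. Non Lin\'{e}aire}, 4(1):49--97, 1987.

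\bibitem[Woj91]{Woj91}
P.~Wojtaszczyk.
\newblock {\em Banach spaces for analysts}, volume~25 of {\em Cambridge Studies in Advanced Mathematics}.
\newblock Cambridge University Press, Cambridge, 1991.

\bibitem[Zai26]{Zai26}
Adam Zaidan.
\newblock Effective multiplicative ergodic theorems for {B}anach space cocycles.
\newblock {\em arXiv:2610.31921}, 2026.

\end{thebibliography}

\end{document}
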